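\documentclass[twocolumn,pra,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Sharp bounds on the angular momentum of a rotating supersolid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of trapped dipolar supersolids show that the density modulation raises the moment of inertia and lowers the angular momentum of a vortex below $\hbar$ per atom. We derive exact inequalities for both effects, valid for any modulation depth. The angular momentum of a steadily rotating gas is the sum of a term $\Theta\Omega$, fixed by the density, and a vortex term $\ell$. In a bosonic ground state $0\le\ell\le2(\Theta_{\rm rig}-\Theta)\Omega$ at every angular velocity, also beyond mean field. For a single vortex in a planar condensate, or in a mirror plane of a three-dimensional one, we prove that $\ell<N\hbar$ unless the density is axisymmetric. If the vortex is at the center of a crystal with $k$-fold symmetry, the nonclassical inertia is at least the rigid inertia of the innermost fraction $(k-1)\lambda^2/[1+(k-2)\lambda]$ of the atoms, where $\lambda=\ell/N\hbar$. The slope of this function at $\lambda=1$ is optimal.
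\end{abstract}

\maketitle

A supersolid responds to rotation partly as a rigid body and partly as a superfluid. For slow rotation, Leggett showed that the density profile alone limits the superfluid part of the response \cite{Leggett}, an idea later extended to general crystals \cite{Saslow,Josserand,Aftalion}. The trapped dipolar gas was studied by Roccuzzo {\it et al.} \cite{Roccuzzo}, who solved the extended Gross-Pitaevskii equation (eGPE) numerically. They obtained the moment of inertia across the supersolid transition, related it to the scissors mode, and found that the first vortex adds less than $\hbar$ per atom to the angular momentum. Both the scissors mode \cite{Tanzi} and vortices \cite{Casotti} have since been observed. In two-dimensional droplet arrays, however, the frequency of angular oscillations is not a simple measure of the inertia \cite{Norcia,Roccuzzo22}. This makes it important to know what a vortex reveals about superfluidity.

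For trapped crystals the available answers rest on simulations. Gallem\'{\i} {\it et al.} \cite{Gallemi} found that the angular momentum jump, in units of $N\hbar$, lies below the nonclassical inertia fraction, and that only the former vanishes for isolated droplets. Trabucco {\it et al.} \cite{Trabucco} recently described a counterflow between the droplets, and a contribution that can oppose the angular momentum of a vortex. Analytical results exist for special geometries: the thin ring, where the two fractions coincide \cite{Tengstrand,Preti}, the elliptical container \cite{Fetter}, and the axisymmetric cloud with a displaced vortex \cite{Guilleumas}. Density bounds at finite flux or rotation are known for rings \cite{Vignale,Bruno}.

In this Letter we derive relations that hold for a general trapped crystal, with no expansion in the angular velocity, the modulation or the core size. We first extend Leggett's bound to a two-sided inequality for many-body ground states with any number of vortices, Eq.~(\ref{window}). We then prove that a vortex in a modulated condensate carries less than $\hbar$ per atom, Eq.~(\ref{subhbar}). Our main result, Eq.~(\ref{main}), is a lower bound on the nonclassical inertia in terms of the angular momentum of the vortex. It requires only the radial distribution of the atoms, and not the small density between the droplets.

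{\bf Moment of Inertia at Finite Angular Velocity}.
Consider $N$ bosons of mass $m$, in two or three dimensions, in a state that is stationary in the frame rotating about the $z$ axis at angular velocity $\Omega\ge0$. Let $n$ be the density of this state and ${\bf j}$ its particle current. We write ${\bf w}=\hat{\bf z}\times{\bf r}$ and $\rho=|{\bf w}|$, and assume that the kinetic energy and the rigid inertia $\Theta_{\rm rig}=m\int n\rho^2$ are finite. Unless indicated, integrals run over all space.

Give vector fields the scalar product $\int n\,{\bf F}\cdot{\bf G}$, and let $\mathcal G$ be the closure of the gradients of smooth, compactly supported functions. There is a unique splitting ${\bf w}={\bf b}+{\bf u}$ with ${\bf b}\in\mathcal G$ and ${\bf u}\perp\mathcal G$. The second condition means $\nabla\cdot(n{\bf u})=0$. We define
\begin{align}
\Theta&=m\int n\,{\bf b}^2,\nonumber\\
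D&=m\int n\,{\bf u}^2=m\inf_\phi\int n\,({\bf w}-\nabla\phi)^2 ,
\label{def}
\end{align}
so that $\Theta+D=\Theta_{\rm rig}$. These are the functionals of $n$ that appear in the theory of slow rotation \cite{Leggett,Josserand,Aftalion}. The nonclassical rotational inertia (NCRI) fraction is $f_{\rm NCRI}=D/\Theta_{\rm rig}$.

The current in the rotating frame, ${\bf J}={\bf j}-\Omega n{\bf w}$, has zero divergence, and hence $\int{\bf J}\cdot{\bf b}=0$. Since $m\int n\,{\bf w}\cdot{\bf u}=D$, the angular momentum $L=m\int{\bf j}\cdot{\bf w}$ takes the exact form
\begin{equation}
L=\Theta_{\rm rig}\Omega+m\int{\bf J}\cdot{\bf u}=\Theta\Omega+\ell ,
\label{split}
\end{equation}
with $\ell=m\int{\bf j}\cdot{\bf u}$. We show below that $\ell=0$ for a condensate without vortices. Thus $\Theta$ reduces, as $\Omega\to0$, to the moment of inertia computed in Ref.~\cite{Roccuzzo} (there quoted per particle), and $\ell$ is the angular momentum of the vortices.

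Now let the state be a ground state of $\hat H-\Omega\hat L_z$, with any trap and any velocity-independent interaction. We claim that for every $\Omega$
\begin{equation}
|L-\Theta_{\rm rig}\Omega|\le D\,\Omega,
\quad\text{i.e.}\quad 0\le\ell\le2D\,\Omega .
\label{window}
\end{equation}
Let $\Psi({\bf r}_1,\dots,{\bf r}_N)$ be the normalized wave function. Where it does not vanish, put ${\bf V}_i=(\hbar/m)\,{\rm Im}(\nabla_i\Psi/\Psi)-\Omega{\bf w}({\bf r}_i)$. The energy in the rotating frame is a functional of $|\Psi|$ alone plus the term
\begin{equation}
K=\frac m2\int|\Psi|^2\sum_i{\bf V}_i^2 .
\end{equation}
Leggett's trial state $|\Psi|\exp[im\Omega\sum_i\phi({\bf r}_i)/\hbar]$ is bosonic and has the same modulus, so its value of $K$ cannot be lower. Optimizing over $\phi$ gives $2K\le D\Omega^2$. The Cauchy-Schwarz inequality then yields
\begin{align}
\Big|m\int{\bf J}\cdot{\bf u}\Big|
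&=\Big|m\int|\Psi|^2\sum_i{\bf V}_i\cdot{\bf u}({\bf r}_i)\Big|\nonumber\\
&\le\sqrt{2KD}\le D\,\Omega ,
\end{align}
which proves Eq.~(\ref{window}). The same steps apply to minimizers of the eGPE energy.

For $\Omega\to0$ the lower inequality is Leggett's bound. The upper one shows that a ground state with vortex term $\ell$ requires $\Omega\ge\ell/2D$. Both are saturated by an ideal gas on a ring of radius $R$ at $\Omega=\hbar/2mR^2$, where the states $L=0$ and $L=N\hbar$ are degenerate. Equation~(\ref{window}) in its first form remains true if $D$ is computed from the column density, since restricting $\phi$ to functions of $x$ and $y$ can only increase $D$.

{\bf Angular Momentum of a Quantized Vortex}.
We now take a condensate $\Psi=\sqrt n\,e^{iS}$ that solves the stationary eGPE \cite{Wachtler}
\begin{align}
\mu\Psi=\Big[&-\frac{\hbar^2\nabla^2}{2m}+V-\Omega\hat L_z+gn\nonumber\\
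&+V_{dd}*n+\gamma n^{3/2}\Big]\Psi .
\label{egpe}
\end{align}
Here $V$ is the trap, and the last three terms describe the contact interaction, the dipolar interaction and quantum fluctuations. Their form will play no role, and $\Psi$ need not be a ground state. We assume that $\Psi$ is continuous, and smooth on the set $U=\{n>0\}$, which we take to be connected. The vortex term is
\begin{equation}
\ell=\hbar\int n\,{\bf u}\cdot\nabla S ,
\label{ell}
\end{equation}
where ${\bf u}$ is computed from the actual density, including the deformed core.

We consider one singly quantized vortex in either of two settings.

(P) The gas is planar. Along any closed path in $U$ the phase changes by $2\pi$ times the winding number of the path about the vortex.

(M) The gas is three-dimensional, and $n$ is symmetric under reflection in a plane $\Pi$ containing the $z$ axis. The vortex line, which may be bent, bounds a region $\Sigma$ of $\Pi$. Along any closed path in $U$ the phase changes by $2\pi$ times the signed number of crossings of $\Sigma$.

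Setting (M) is compatible with rotation because, in a mirror-symmetric trap, Eq.~(\ref{egpe}) is invariant under reflection combined with complex conjugation. In both settings we shall prove that
\begin{equation}
|\ell|\le N\hbar ,
\label{subhbar}
\end{equation}
and that equality requires $n$ to be axisymmetric about some vertical line.

On $U$ the field ${\bf b}$ is a local $L^2$ limit of gradients, so ${\bf b}=\nabla\varphi$ with $\varphi$ single valued. The elliptic equation $\nabla\cdot[n({\bf w}-\nabla\varphi)]=0$ makes $\varphi$ smooth. The proof uses the orbits of
\begin{equation}
d{\bf r}/d\tau={\bf u}({\bf r}).
\label{flow}
\end{equation}
These are the streamlines of the counterflow $-\Omega{\bf u}$ that a vortex-free fluid of density $n$ would have in the rotating frame. The flow (\ref{flow}) preserves the finite measure $n\,d{\bf r}$.

Almost every orbit exists for all $\tau$, by an argument used for Bohmian trajectories \cite{Teufel}. The function $|{\bf u}|(1+|\nabla\ln n|)$ is integrable with weight $n$, by Cauchy-Schwarz and the finiteness of the kinetic energy. By invariance of the measure, its integral along almost every orbit is finite over any bounded interval on which the orbit exists. The orbit then has finite length and $\ln n$ stays bounded on it, so it cannot leave $U$.

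Two standard theorems now apply \cite{Walters}. By Poincar\'e's theorem, almost every orbit returns arbitrarily close to its starting point at arbitrarily large positive and negative times. By Birkhoff's theorem, the time average $\overline F$ of an integrable function exists almost everywhere, and $\int n\overline F=\int nF$. Together they imply that $\overline{{\bf u}\cdot\nabla h}=0$ whenever ${\bf u}\cdot\nabla h$ is integrable and $h$ is smooth and single valued on an open set containing the orbit. From here on we discard sets of orbits of measure zero.

Taking $h=S$ shows that $\ell=0$ in the absence of vortices. Taking $h=\varphi$ gives
\begin{equation}
\overline{{\bf u}^2}=\overline{{\bf u}\cdot{\bf w}},\qquad
\overline{{\bf b}^2}=\overline{\rho^2}-\overline{{\bf u}^2}.
\label{avg}
\end{equation}
The ratio $f=\overline{{\bf u}^2}/\overline{\rho^2}$ therefore lies between $0$ and $1$. Because it is constant on each orbit,
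\begin{equation}
D=m\int nf\rho^2,\qquad \Theta=m\int n(1-f)\rho^2 .
\label{local}
\end{equation}
In this sense $f({\bf r})$ is a local superfluid fraction.

We next show that only closed orbits contribute to $\ell$. In setting (P) a recurrent orbit is stationary or closed, by the Poincar\'e-Bendixson theorem. A closed orbit is a simple curve, so the phase changes along it by $2\pi q$ with $|q|\le1$.

In setting (M) let $M$ be the reflection. The map ${\bf F}({\bf r})\mapsto-M{\bf F}(M{\bf r})$ preserves the scalar product, the space $\mathcal G$ and the field ${\bf w}$. Hence ${\bf u}(M{\bf r})=-M{\bf u}({\bf r})$. In particular ${\bf u}$ is normal to $\Pi$ on $\Pi$, and an orbit that crosses $\Pi$ at $\tau=0$ obeys ${\bf r}(-\tau)=M{\bf r}(\tau)$. By recurrence it crosses again, at a first time $\tau_1>0$, and then ${\bf r}(\tau_1)={\bf r}(-\tau_1)$. The orbit is thus closed and mirror symmetric, as usual for reversible flows \cite{Lamb}. It meets $\Pi$ exactly twice, in opposite directions, so again $|q|\le1$. An orbit that never meets $\Pi$ stays in a half space where $S$ is single valued, and contributes nothing.

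On a closed orbit of period $2\pi/\nu$ one has $\overline{{\bf u}\cdot\nabla S}=q\nu$. Setting $q\nu=0$ on all other orbits, we obtain
\begin{equation}
\ell=\hbar\int n\,q\,\nu .
\label{orbit}
\end{equation}

It remains to bound $\nu$. Following Hurwitz's proof of the isoperimetric inequality \cite{Hurwitz}, expand
\begin{equation}
\zeta(\tau)=x(\tau)+iy(\tau)=\sum_{j\in\mathbb Z}c_je^{ij\nu\tau},
\end{equation}
and let $p_j=|c_j|^2/\overline{\rho^2}$, so that $\sum_jp_j=1$. We have ${\bf u}\cdot{\bf w}={\rm Im}(\zeta^*\dot\zeta)$ and ${\bf u}^2=|\dot\zeta|^2+u_z^2$. Equation~(\ref{avg}) then gives
\begin{equation}
\nu\sum_jp_j\,j=f,\qquad \nu^2\sum_jp_j\,j^2\le f .
\label{moments}
\end{equation}
Since $j\le j^2$ for integers, $\nu f\le f$. On a nonstationary closed orbit $f>0$, and so $\nu\le1$. With Eq.~(\ref{orbit}) this proves Eq.~(\ref{subhbar}). In the plane, the inequality can also be read as a bound on the maximum of the stream function of $n{\bf u}$, of a type known from symmetrization theory \cite{Talenti,Alvino}.

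Equality requires $\nu=1$ almost everywhere, hence $u_z=0$ and $\zeta=c_0+c_1e^{i\tau}$. On such an orbit ${\bf b}={\bf w}-{\bf u}$ is constant and horizontal. By continuity, $b_z=0$ and $\mathsf H{\bf u}=0$ throughout $U$, where $\mathsf H$ is the symmetric Hessian of $\varphi$. Differentiating ${\bf b}({\bf r}(\tau))={\bf b}({\bf r}(0))$ with respect to the initial point gives
\begin{equation}
\mathsf H({\bf r}(\tau))\,\frac{\partial{\bf r}(\tau)}{\partial{\bf r}(0)}=\mathsf H({\bf r}(0)).
\end{equation}
Multiplying from the left by ${\bf u}({\bf r}(\tau))$ annihilates the left side. This vector takes every horizontal direction as $\tau$ varies, and the vertical row of $\mathsf H$ is zero, so $\mathsf H=0$. Therefore ${\bf b}$ is constant and ${\bf u}$ is a rigid rotation about a vertical line. The condition $\nabla\cdot(n{\bf u})=0$ makes $n$ axisymmetric about that line, as claimed.

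The orbit argument uses only the windings of $S$ and its finite kinetic energy. If $S$ is a sum of several phases of type (P) or (M), each of finite kinetic energy, Eq.~(\ref{ell}) is additive and each term obeys Eq.~(\ref{subhbar}).

{\bf Non Classical Inertia of a Symmetric Crystal}.
Suppose, in addition, that the vortex lies on the $z$ axis and that $n$ is invariant under rotation by $2\pi/k$, with $k\ge2$. The single and double triangular cells of Ref.~\cite{Roccuzzo} correspond to $k=3$ and $k=2$. Let $\lambda=\ell/N\hbar\ge0$, and define
\begin{equation}
F_k(\lambda)=\frac{(k-1)\lambda^2}{1+(k-2)\lambda}.
\end{equation}
Let $\rho_*$ be the radius of the cylinder that contains $NF_k(\lambda)$ atoms. Then
\begin{equation}
\Theta_{\rm rig}-\Theta\;\ge\;m\int_{\rho<\rho_*}n\rho^2 .
\label{main}
\end{equation}

To prove this, note first that ${\bf u}$ inherits the rotational symmetry, and that every orbit with $q=1$ is mapped onto itself. In the plane, its rotated image is an orbit that surrounds the vortex and encloses the same area. Two distinct such orbits would be strictly nested, which is impossible. In setting (M) the density has $k$ mirror planes through the axis. The orbit meets all of them, so it is symmetric under each reflection, and these generate the rotation.

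The rotation thus acts on the orbit as a time shift $sT/k$, where $T=2\pi/\nu$ and $s$ is an integer. Each shift advances the polar angle by the same amount, equal to $2\pi/k$ modulo $2\pi$. Since $k$ shifts advance it by $2\pi s$, we have $s\equiv1\pmod k$. It follows that $\zeta(\tau+T/k)=e^{2\pi i/k}\zeta(\tau)$, and $c_j=0$ unless $j\equiv1\pmod k$.

No allowed $j$ lies strictly between $1-k$ and $1$. Using Eq.~(\ref{moments}),
\begin{align}
0&\le\nu^2\sum_jp_j\,(j-1)(j+k-1)\nonumber\\
&\le f+(k-2)\nu f-(k-1)\nu^2 ,
\end{align}
that is, $f\ge F_k(\nu)$. Put $\sigma=\nu$ on orbits with $q=1$, and $\sigma=0$ elsewhere. Then $f\ge F_k(\sigma)$ almost everywhere, and $\int n\sigma\ge N\lambda$ by Eq.~(\ref{orbit}). The function $F_k$ is increasing and convex on $[0,1]$, so Jensen's inequality gives
\begin{equation}
\int nf\ge NF_k(\lambda).
\label{jensen}
\end{equation}
Finally, let $\chi$ be the indicator function of $\rho<\rho_*$. Since $0\le f\le1$, we have $(f-\chi)(\rho^2-\rho_*^2)\ge0$. Integrating with weight $n$, and using Eqs.~(\ref{local}) and (\ref{jensen}), proves Eq.~(\ref{main}).

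As an illustration, take a triangular cell with $\lambda=0.9$, for which $F_3\simeq0.85$. If the atoms lie in a narrow annulus, Eq.~(\ref{main}) gives $f_{\rm NCRI}\gtrsim0.85$. If the azimuthally averaged column density is an inverted parabola, it gives $f_{\rm NCRI}\ge0.67$.

The result can also be read as an upper bound on the vortex term. Convexity and $F_k'(1)=k/(k-1)$ give $1-f\le k(1-\sigma)/(k-1)$. For any radius $R$, we insert $\rho^2\le R^2+(\rho^2-R^2)_+$ in Eq.~(\ref{local}), where $x_+=\max(x,0)$, and obtain
\begin{equation}
\frac{\ell}{N\hbar}\le1-\frac{k-1}{k}\,
\frac{\Theta-m\int n(\rho^2-R^2)_+}{NmR^2}.
\label{linear}
\end{equation}
The integral is absent if the cloud lies within the radius $R$. The loss of vortex angular momentum is then at least proportional to the moment of inertia. For $\Omega>0$, choosing $R^2=(1-1/k)\hbar/m\Omega$ eliminates both $\Theta$ and $\ell$ from Eqs.~(\ref{split}) and (\ref{linear}):
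\begin{equation}
L\le N\hbar+\int n\Big[m\Omega\rho^2-\Big(1-\frac1k\Big)\hbar\Big]_+ .
\label{total}
\end{equation}
This involves only the total angular momentum and the radial density profile.

{\bf Solvable Profiles and Isolated Droplets}.
The coefficient $(k-1)/k$ in Eq.~(\ref{linear}) cannot be increased for any $k$. In the plane, with polar angle $\theta$ and a suitable unit of length, take
\begin{equation}
\varphi=\frac\epsilon k\rho^k\sin k\theta,\qquad
H=\frac{\rho^2}{2}-\frac\epsilon k\rho^k\cos k\theta .
\end{equation}
Then ${\bf w}-\nabla\varphi=\hat{\bf z}\times\nabla H$. For small $\epsilon$ the level $H=1/2$ contains a closed curve near $\rho=1$. Let $\sqrt n$ be a smooth function of $H$ on a thin band around this curve, and zero elsewhere. Since $\nabla\cdot(n\,\hat{\bf z}\times\nabla H)=0$, the splitting of ${\bf w}$ is exactly ${\bf b}=\nabla\varphi$.

This density belongs to a steady vortex state. With $P$ the projection on $\mathcal G$, the phase defined by $\nabla S=(1-P)\nabla\theta+m\Omega{\bf b}/\hbar$ satisfies the continuity equation. The remaining, real part of Eq.~(\ref{egpe}) then defines a trap $V$ on the band.

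The orbits are level curves of $H$. Solving for $\rho^2$ to second order in $\epsilon$ gives the enclosed area
\begin{equation}
A(H)=2\pi\Big[H+\frac{\epsilon^2}{2k}(2H)^{k-1}\Big]+O(\epsilon^3),
\end{equation}
and the period is $dA/dH$. As the band shrinks to the curve, Eqs.~(\ref{orbit}) and (\ref{def}) give
\begin{equation}
1-\lambda=\frac{k-1}{k}\,\epsilon^2+O(\epsilon^3),\qquad
\frac{\Theta}{NmR^2}=\epsilon^2+O(\epsilon^3),
\end{equation}
where $R=1+O(\epsilon)$ is the outer radius. Equation~(\ref{linear}) is therefore saturated as $\epsilon\to0$. For the same reason, $F_k$ in Eq.~(\ref{main}) cannot be replaced by a function that tends to $1$ with a smaller slope at $\lambda=1$.

For $k=2$ the orbits are ellipses, and the example is solvable for all $|\epsilon|<1$ and any width of the band. One finds $\lambda=\sqrt{1-\epsilon^2}$ and $f_{\rm NCRI}=1-\epsilon^2=F_2(\lambda)$, so that Eq.~(\ref{jensen}) is an equality. Here $f_{\rm NCRI}<\lambda$. The opposite ordering, seen numerically for the jump in Ref.~\cite{Gallemi}, is thus not a general property of the vortex term.

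A finite NCRI does not in turn force a vortex to carry angular momentum. In Eq.~(\ref{ell}) we may replace $S$ by any smooth phase $\vartheta$ with the same windings and finite kinetic energy, because the difference is single valued. Hence
\begin{equation}
\ell^2\le\frac{\hbar^2D}{m}\int n\,(\nabla\vartheta)^2 .
\end{equation}
We can choose $\vartheta$ to vary only in a channel that leads from the vortex out of the cloud, passing between the droplets. When the channel empties, $\ell$ tends to zero, whereas orbits inside the droplets still contribute to $D$. This accounts for the different behavior of the two quantities in the droplet crystal \cite{Gallemi}.

In conclusion, we have bounded the angular momentum of a rotating bosonic ground state from both sides at every angular velocity. For planar and mirror-symmetric condensates, we have proved that a density modulation lowers the vortex term below $N\hbar$. In a symmetric crystal, the remaining angular momentum guarantees a minimum nonclassical inertia.

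These results have three limitations. First, they refer to the density of the rotating state itself. The jump of $L$ when the first vortex enters is $\ell+\Omega_c\,\delta\Theta$, where $\Omega_c$ is the critical angular velocity and $\delta\Theta$ comes from the rearrangement of the density. The bound $N\hbar$ applies to the first term. For the full jump between ground states we have only the right side of Eq.~(\ref{total}), which applies because $L\ge0$ below $\Omega_c$. Second, optimality has been shown near $\lambda=1$ and among all traps, so stronger bounds may hold for harmonic confinement. Third, chiral three-dimensional densities are not covered, since their orbits may wind around the vortex more than once.

\end{document}
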